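\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}

\title{\bfseries Self-dual modules in characteristic $2$\\ and two conjectures of Gow and Murray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group, and let $M$ be a non-trivial self-dual irreducible $G$-module in characteristic $2$, with Brauer character $\varphi$.
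Gow and Murray conjectured that a symplectic vertex of $M$ contains an extended defect group of each real $2$-regular element at which $\varphi$ is not divisible by $2$.
They also conjectured that the projective cover of $M$ has even Frobenius--Schur indicator whenever it is not of quadratic type.
We settle both conjectures.
The first follows from a version, for modules with a symmetric form, of Green's divisibility theorem for Brauer character values.
The second holds for solvable groups, but fails for every simple group $\mathrm{PSU}_3(q)$ with $q\equiv 3\pmod 4$.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 20C20, 20C15, 20C33.
\end{abstract}

\section{Introduction}

A recurring theme in the representation theory of a finite group $G$ is the link between self-dual modules and real conjugacy classes.
Over an algebraically closed field $k$ of characteristic $2$, Brauer's permutation lemma shows that the self-dual irreducible $kG$-modules are as numerous as the real $2$-regular classes.
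Gow and Murray \cite{GM} refined this count.
They proved that the principal indecomposable modules of quadratic type are as numerous as the strongly real $2$-regular classes.

Both sides of this count carry local invariants.
An \emph{extended defect group} of a real element $g$ is a Sylow $2$-subgroup of $\mathrm{C}^*_G(g)=\mathrm{N}_G(\{g,g^{-1}\})$; see Gow \cite{Gow}.
A non-trivial self-dual irreducible $kG$-module $M$ has an invariant symplectic form by Fong's lemma.
A \emph{symplectic vertex} of $M$ is a subgroup $T$ which is minimal such that $M$ is an orthogonal direct summand of a module induced from a symplectic $kT$-module.
Murray \cite{Mur16} introduced these subgroups, and showed that they form a conjugacy class of $2$-subgroups, each containing a Green vertex of $M$ with index at most $2$.

Let $\A$ be the ring of algebraic integers, let $\varphi$ be the Brauer character of $M$, and let $g$ be $2$-regular.
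By a theorem of Green (see \cite[Lemma 7]{GM}), if $\varphi(g)\notin 2\A$, then a vertex of $M$ contains a Sylow $2$-subgroup of $\mathrm{C}_G(g)$.
Gow and Murray proposed a real analogue.
(They word it with the term ``extended defect group of $M$'' for a symplectic vertex.)

\begin{conj}[{\cite[Conjecture 13]{GM}}]\label{conj1}
Let $M$ be a non-trivial self-dual irreducible $kG$-module with Brauer character $\varphi$, and let $g\in G$ be real and $2$-regular.
If $\varphi(g)\notin 2\A$, then $M$ has a symplectic vertex which contains an extended defect group of $g$ and is not contained in $\mathrm{C}_G(g)$.
\end{conj}

Their second conjecture concerns the Frobenius--Schur indicator $\epsilon(\Phi)=|G|^{-1}\sum_{x\in G}\Phi(x^2)$ of the principal indecomposable character $\Phi$ attached to $M$.
This number is the multiplicity of $M$ as a composition factor of the permutation module on $\{t\in G:t^2=1\}$; see Robinson \cite{Rob} and Murray \cite{Mur06}.
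A real-valued principal indecomposable character is \emph{strongly real} if its module has \emph{quadratic type}, that is, carries a non-degenerate $G$-invariant quadratic form, and \emph{weakly real} otherwise.
The projective cover of the trivial module always counts as strongly real.

\begin{conj}[{\cite[Conjecture 21]{GM}}]\label{conj2}
If $\Phi$ is a weakly real principal indecomposable character, then $\epsilon(\Phi)$ is even.
\end{conj}

In this paper we prove Conjecture \ref{conj1}, disprove Conjecture \ref{conj2}, and show that the latter does hold for solvable groups.

Our first theorem needs no irreducibility, and we state it in the following terms.
A \emph{symmetric $kG$-module} is a pair $(M,B)$, where $B$ is a non-degenerate $G$-invariant symmetric bilinear form on the $kG$-module $M$.
Symplectic modules are a special case.
A module induced from a symmetric $kT$-module, where $T\leq G$, is symmetric in a natural way.
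We call $(M,B)$ \emph{$T$-projective} if it is isometric to an orthogonal direct summand of such an induced module.

\begin{mainthm}\label{thmA}
Let $G$ be a finite group, let $T\leq G$, and let $(M,B)$ be a $T$-projective symmetric $kG$-module with Brauer character $\varphi$.
Let $g\in G$ be a real $2$-regular element with extended defect group $E$, and set
\[
n=\min_{x\in G}\,[E:E\cap T^x].
\]
Then the multiplicity of every eigenvalue of $g$ on $M$ is divisible by $n$.
In particular, $\varphi(g)\in n\A$.
\end{mainthm}

Green's theorem gives the same conclusion with $E\cap\mathrm{C}_G(g)$ in place of $E$.
The presence of the form can supply one more factor $2$, and this is the factor that Conjecture \ref{conj1} asks for.
In part (2) below, the symplectic vertices of the trivial module are understood to be the Sylow $2$-subgroups.

\begin{maincor}\label{corB}
Let $G$ be a finite group. Then the following hold.
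\begin{enumerate}[\rm (1)]
\item Conjecture {\rm\ref{conj1}} is true for $G$.
\item There is a bijection $g^G\mapsto M_g$ from the real $2$-regular classes of $G$ to the isomorphism classes of self-dual irreducible $kG$-modules, such that a symplectic vertex of $M_g$ contains an extended defect group of $g$.
\end{enumerate}
\end{maincor}

Conjecture \ref{conj2} fails for infinitely many simple groups.

\begin{mainthm}\label{thmC}
Let $q$ be a prime power with $q\equiv 3\pmod 4$.
Then $\mathrm{PSU}_3(q)$ has an irreducible $2$-Brauer character of degree $q^2-q$ whose principal indecomposable character is weakly real and has odd Frobenius--Schur indicator.
\end{mainthm}

For solvable groups, Murray and Navarro \cite{MN} determined which principal indecomposable modules have quadratic type.
We show that for these groups more than Conjecture \ref{conj2} is true.

\begin{mainthm}\label{thmD}
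Let $G$ be a finite solvable group, and let $\Phi$ be a weakly real principal indecomposable character of $G$. Then the following hold.
\begin{enumerate}[\rm (1)]
\item $\Phi(g)\in 2\A$ for every real element $g\in G$.
\item The Cartan invariant $[\Phi,\Psi]$ is even for every real-valued principal indecomposable character $\Psi$ of $G$.
\item $\epsilon(\Phi)$ is even.
\end{enumerate}
\end{mainthm}

Section 2 contains the background on forms, on principal indecomposable characters and on unitary groups of dimension $3$.
In Section 3 we prove a local divisibility theorem, an induction theorem for solvable groups, and two lemmas on quadratic forms over $\F_2$.
The main results are deduced in Section 4.

\section{Preliminaries}

All groups are finite, and all modules are finite-dimensional left modules.
We fix a maximal ideal $\mathfrak{M}$ of $\A$ containing $2$, write $R$ for the localization of $\A$ at $\mathfrak{M}$, and take $k=\A/\mathfrak{M}$.
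Blocks and Brauer characters refer to the prime $2$.
Our general references are \cite{NT} for modules and \cite{Nav} for Brauer characters.

\subsection{Modules and bilinear forms}

We use Green's indecomposability theorem in the following form.

\begin{lem}\label{lem: green}
Let $X$ be a $2$-group, and let $n$ be a power of $2$.
Suppose that $L$ is a direct summand of a direct sum of $kX$-modules, each induced from a subgroup of index at least $n$.
Then $n$ divides $\dim L$.
\end{lem}
\begin{proof}
By \cite{Green}, an indecomposable module for a subgroup of $X$ induces to an indecomposable $kX$-module.
Now apply the Krull--Schmidt theorem.
\end{proof}

Let $M$ be a $kG$-module, and let $S\leq H\leq G$.
The \emph{relative trace} of $\beta\in\End_{kS}(M)$ is $\tr_S^H(\beta)=\sum_{hS\subseteq H}h\beta h^{-1}$.
It factors through the $kH$-module $\Ind_S^H(M)$, being the composite of $m\mapsto\sum_{hS}h\otimes h^{-1}m$ and $h\otimes m\mapsto h\beta(m)$.

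If $(M,B)$ is symmetric, the \emph{adjoint} $\alpha^\dagger$ of $\alpha\in\End_k(M)$ is defined by $B(\alpha u,v)=B(u,\alpha^\dagger v)$.
The map $\dagger$ is an involutory anti-automorphism, and $x^\dagger=x^{-1}$ for $x\in G$.
Hence $\dagger$ commutes with conjugation by $G$ and with relative traces.
The next lemma combines Mackey's formula with one direction of Murray's version of Higman's criterion \cite{Mur16}.

\begin{lem}\label{lem: higman}
Let $(M,B)$ be a $T$-projective symmetric $kG$-module, let $H\leq G$, and let $E\in\mathrm{Syl}_2(H)$.
Then
\[
\id_M=\sum_j\tr_{S_j}^H(\beta_j),
\]
where each $S_j$ is a subgroup of $E$ contained in a $G$-conjugate of $T$, and $\beta_j=\beta_j^\dagger\in\End_{kS_j}(M)$.
\end{lem}
\begin{proof}
Regard $M$ as an orthogonal summand of $\Ind_T^G(X)$, with $X$ a symmetric $kT$-module.
Let $\pi$ and $\iota$ be the orthogonal projections of $\Ind_T^G(X)$ onto $M$ and onto $1\otimes X$, respectively.
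Then $\tr_T^G(\iota)$ is the identity.
So $\beta=(\pi\iota)|_M$ is a self-adjoint $kT$-endomorphism of $M$ with $\tr_T^G(\beta)=\id_M$.

By Mackey's formula, $\id_M$ is a sum of terms $\tr_K^H(\gamma)$, where $K=H\cap xTx^{-1}$ and $\gamma=x\beta x^{-1}$ for some $x\in G$.
If $S\in\mathrm{Syl}_2(K)$, then $\tr_S^K(\gamma)=[K:S]\gamma=\gamma$, and so $\tr_K^H(\gamma)=\tr_S^H(\gamma)$.
Conjugating the pair $(S,\gamma)$ by an element of $H$ does not change this term, so we may arrange that $S\leq E$.
\end{proof}

A summand of odd multiplicity can be detected by a linear form.

\begin{lem}\label{lem: tau}
Let $(M,B)$ be a symmetric $kH$-module, and let $L$ be a self-dual indecomposable $kH$-module which has odd multiplicity as a direct summand of $M$.
Then there is a linear map $\tau\colon\End_{kH}(M)\to k$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $\tau(\id_M)=1$, and $\tau(\alpha+\alpha^\dagger)=0$ for all $\alpha$.
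\item If $\tau(\alpha)\neq 0$ and $\alpha$ factors through a $kH$-module $Y$, then $L$ is isomorphic to a direct summand of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Modulo its radical, $\End_{kH}(M)$ is a product of matrix algebras, one for each isomorphism type of indecomposable summand of $M$.
Let $\rho\colon\End_{kH}(M)\to\mathrm{Mat}_m(k)$ be the projection onto the factor belonging to $L$, where $m$ is the multiplicity of $L$.
Let $\tau(\alpha)$ be the trace of the matrix $\rho(\alpha)$.
As $m$ is odd, $\tau(\id_M)=1$.

If $i$ is an idempotent of $\End_{kH}(M)$ with $iM\cong L$, then $B$ pairs $iM$ perfectly with $i^\dagger M$.
Thus $i^\dagger M\cong L^*\cong L$.
It follows that $\dagger$ stabilizes $\ker\rho$ and induces an anti-automorphism of the $k$-algebra $\mathrm{Mat}_m(k)$.
Such a map is transposition followed by an inner automorphism, so it preserves traces.
This proves (1).

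If $\rho(\alpha)\neq0$, then there are homomorphisms $a\colon L\to M$ and $b\colon M\to L$ such that $b\alpha a$ is an automorphism of $L$.
This gives (2).
\end{proof}

\subsection{Principal indecomposable characters}

We write $\zeta^0$ for the restriction of a character $\zeta$ to the $2$-regular elements.
For $\varphi\in\IBr(G)$, we write $\Phi_\varphi=\sum_{\zeta\in\Irr(G)}d_{\zeta\varphi}\zeta$ for its principal indecomposable character.
It vanishes on $2$-singular elements, and
\begin{equation}\label{eq: div}
\Phi_\varphi(g)\in|\mathrm{C}_G(g)|_2\,\A\qquad\text{for all } g\in G;
\end{equation}
see \cite[Corollary 8]{GM}.
The type of $\Phi_\varphi$ will be decided by two known criteria.

\begin{lem}\label{lem: type}
Let $M$ be a non-trivial self-dual irreducible $kG$-module with Brauer character $\varphi$, and let $B$ be a non-zero $G$-invariant bilinear form on $M$.
\begin{enumerate}[\rm (1)]
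\item $\Phi_\varphi$ is strongly real if and only if $B(tm,m)\neq0$ for some involution $t\in G$ and some $m\in M$.
\item If $d_{\zeta\varphi}$ is odd for some $\zeta\in\Irr(G)$ with $\epsilon(\zeta)=-1$, then $\Phi_\varphi$ is weakly real.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is due to Murray; see \cite[Proposition 5.8]{Mur16} or \cite[Lemma 5]{GM}.
For part (2), see \cite{GW93} and \cite[Section 2]{GM}.
\end{proof}

A standard computation reduces parity questions to the real classes of $2$-defect zero.

\begin{lem}\label{lem: parity}
Let $g_1,\dots,g_r$ represent the real classes of $G$ whose elements have centralizers of odd order.
If $\varphi,\psi\in\IBr(G)$ are real-valued, then
\[
[\Phi_\varphi,\Phi_\psi]\equiv\sum_{i=1}^r\Phi_\varphi(g_i)\Phi_\psi(g_i)\pmod{2R}
\qquad\text{and}\qquad
\epsilon(\Phi_\varphi)\equiv[\Phi_\varphi,\Phi_\varphi]\pmod 2 .
\]
\end{lem}
\begin{proof}
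The inner product is the sum of the terms $\Phi_\varphi(g)\Phi_\psi(g)/|\mathrm{C}_G(g)|$ over class representatives $g$.
By \eqref{eq: div}, each term lies in $R$, and it lies in $2R$ if $|\mathrm{C}_G(g)|$ is even.
The terms for $g$ and $g^{-1}$ are equal, so the non-real classes cancel in pairs modulo $2R$.
This gives the first congruence.
Since $d_{\overline{\zeta}\varphi}=d_{\zeta\varphi}$, and $\epsilon(\zeta)$ is odd exactly when $\zeta=\overline\zeta$, we also have
\[
\epsilon(\Phi_\varphi)=\sum_\zeta d_{\zeta\varphi}\epsilon(\zeta)\equiv\sum_\zeta d_{\zeta\varphi}\equiv\sum_\zeta d_{\zeta\varphi}^2\pmod 2. \qedhere
\]
\end{proof}

In particular, Conjecture \ref{conj2} holds whenever $|\mathrm{Z}(G)|$ is even.
Four of the five groups examined in \cite[Section 6]{GM} are of this kind.

\subsection{Unitary groups of dimension $3$}\label{sec: unitary}

Let $q$ be a power of an odd prime $p$, and let $G=\mathrm{PGU}_3(q)$.
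We need the following facts on the ordinary characters of $G$; see \cite{Enn} for the character table and \cite{DM} for Deligne--Lusztig theory.

\begin{enumerate}[\rm (U1)]
\item The unipotent characters of $G$ are $1_G$, a character $\chi$ of degree $q^2-q$, and the Steinberg character $\St$ of degree $q^3$.
They are rational-valued, and $\epsilon(\chi)=-1$ (see \cite{Ohm}).
\item The permutation character of $G$ on the $q^3+1$ isotropic points is $1_G+\St$.
A Sylow $p$-subgroup $U$ has two orbits on these points.
\item The centre $\mathrm{Z}(U)$ has order $q$, and $\chi$ takes the value $-q$ on its non-identity elements.
There is a cyclic maximal torus of order $q^2-q+1$, and $\chi$ takes the value $-1$ on its non-identity elements.
\item For maximal tori $T_0$ and $T_1$ of orders $(q+1)^2$ and $q^2-1$, respectively,
\[
R_{T_0}^G(1)=1_G+2\chi-\St,\qquad R_{T_1}^G(1)=1_G+\St .
\]
\end{enumerate}

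Relations like those in the next lemma are the usual starting point for computing decomposition numbers of these groups; compare \cite{Geck,Hiss}.

\begin{lem}\label{lem: real in block}
Suppose that $q\equiv3\pmod4$.
Then $G$ has real-valued irreducible characters $\xi_1$ and $\xi_2$ of odd degree with
\[
\xi_1^0=1_G^0+\chi^0,\qquad \xi_2^0=\St^0-\chi^0,
\]
such that every real-valued $\zeta\in\Irr(G)$ in the block of $\chi$ either lies in $\{1_G,\chi,\St,\xi_1,\xi_2\}$ or satisfies $\zeta^0=\St^0-2\chi^0-1_G^0$.
\end{lem}
\begin{proof}
The dual group of $G$ is $G^*=\mathrm{SU}_3(q)$.
By a theorem of Brou\'e and Michel \cite[Theorem 2.2]{BM}, the union of the Lusztig series $\mathcal{E}(G,s)$, over the $2$-elements $s\in G^*$, is a union of blocks.
So $\zeta\in\mathcal{E}(G,s)$ for some $2$-element $s$.
Complex conjugation maps $\mathcal{E}(G,s)$ onto $\mathcal{E}(G,s^{-1})$, and therefore $s$ is real in $G^*$.
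As $\det s=1$, the eigenvalues of $s$ are $x,x^{-1},1$ for some $x$.
They are permuted by $y\mapsto y^{-q}$, so $x^{q-1}=1$ or $x^{q+1}=1$.
Since $x$ has $2$-power order and $(q-1)_2=2$, we have $x^{q+1}=1$ in either case.

Recall from the Deligne--Lusztig character formula that $R_T^G(\theta)^0=R_T^G(1)^0$ whenever $\theta$ has $2$-power order.
If $x=1$, then $\zeta$ is unipotent.
If $x\neq\pm1$, then $s$ is a regular element of a torus dual to $T_0$.
Hence $\zeta=-R_{T_0}^G(\theta)$ for some $\theta$ of $2$-power order, and (U4) gives $\zeta^0=\St^0-2\chi^0-1_G^0$.

There remains the class of involutions $s\in G^*$, for which $x=-1$ and $\mathrm{C}_{G^*}(s)\cong\mathrm{GU}_2(q)$.
Its series consists of the two characters
\[
\xi_1=\tfrac12\bigl(R_{T_1}^G(\theta_1)+R_{T_0}^G(\theta_0)\bigr),\qquad
\xi_2=\tfrac12\bigl(R_{T_1}^G(\theta_1)-R_{T_0}^G(\theta_0)\bigr),
\]
for suitable $\theta_i\in\Irr(T_i)$ of order $2$.
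Their degrees $q^2-q+1$ and $q(q^2-q+1)$ are odd and distinct, so both are real-valued.
Their restrictions to the $2$-regular elements are given by (U4).
\end{proof}

\section{Self-dual modules}

The first theorem of this section is the local form of Theorem \ref{thmA}.
It concerns the groups $\langle g\rangle\rtimes E$, to which Gow and Murray also restrict modules in \cite[Section 4]{GM}.

\begin{thm}\label{thm: local}
Let $H=C\rtimes E$, where $C\neq1$ is cyclic of odd order and $E$ is a $2$-group.
Assume that $D=\mathrm{C}_E(C)$ has index $2$ in $E$, and that the elements of $E\smallsetminus D$ invert $C$.
Let $n$ be a power of $2$, and let $(M,B)$ be a symmetric $kH$-module such that
\[
\id_M=\sum_j\tr_{S_j}^H(\beta_j),
\]
where $S_j\leq E$, $[E:S_j]\geq n$ and $\beta_j=\beta_j^\dagger\in\End_{kS_j}(M)$ for all $j$.
Then, for every non-trivial homomorphism $\lambda\colon C\to k^\times$, the $\lambda$-eigenspace of $C$ on $M$ has dimension divisible by $n$.
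\end{thm}
\begin{proof}
Let $e$ and $\overline e$ be the primitive idempotents of $kC$ belonging to $\lambda$ and $\lambda^{-1}$.
They are distinct and central in $k[CD]$, and they are interchanged by the elements of $E\smallsetminus D$.
On $M$ we have $e^\dagger=\overline e$.
Thus $f=e+\overline e$ is a central idempotent of $kH$ which is self-adjoint on $M$.
Replacing $M$ by its orthogonal summand $fM$, and $\beta_j$ by $f\beta_jf$, we may assume that $f$ acts as the identity.
Every direct summand $L$ of $M$ then satisfies
\[
L=eL\oplus\overline eL\quad\text{as $kD$-modules},\qquad \dim L=2\dim eL .
\]
We must show that $n$ divides $\dim eM$.

\medskip
\noindent{\bf Claim 1}. If $L$ is a direct summand of $M$, then $n$ divides $\dim L$.

The identity of $M$ factors through $\bigoplus_j\Ind_{S_j}^H(M)$, so $L$ is a summand of this module.
By Mackey's theorem, the restriction of $\Ind_{S_j}^H(M)$ to $E$ is a sum of modules induced from subgroups $E\cap S_j^h$ with $h\in H$.
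These have index at least $n$ in $E$, so Lemma \ref{lem: green} applies.

\medskip
\noindent{\bf Claim 2}. If $L$ is a self-dual indecomposable summand of $M$ of odd multiplicity, then $n$ divides $\dim eL$.

Let $\tau$ be as in Lemma \ref{lem: tau}.
Since $\tau(\id_M)=1$, there is an index $j$ such that $\tau(\tr_S^H(\beta))\neq0$, where $S=S_j$ and $\beta=\beta_j$.

Suppose that $S\leq D$, and set $\gamma=\tr_S^{CD}(\beta)$.
Then $\gamma$ is self-adjoint and commutes with $e$ and $\overline e$.
So $\gamma e$ is a $k[CD]$-endomorphism with adjoint $\gamma\overline e$.
Putting $\delta=\tr_{CD}^H(\gamma e)$, we obtain
\[
\tr_S^H(\beta)=\tr_{CD}^H(\gamma e+\gamma\overline e)=\delta+\delta^\dagger .
\]
This contradicts Lemma \ref{lem: tau}(1).
Therefore $E=DS$, and $[D:D\cap S]=[E:S]\geq n$.

By Lemma \ref{lem: tau}(2), $L$ is a summand of $\Ind_S^H(M)$.
As $D\unlhd H$, the restriction of $\Ind_S^H(M)$ to $D$ is a sum of modules induced from $H$-conjugates of $D\cap S$.
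The $kD$-module $eL$ is a summand of this restriction, and the claim follows from Lemma \ref{lem: green}.

\medskip
Now write $\dim eM=\sum_L m_L\dim eL$, where $L$ runs over the isomorphism types of indecomposable summands of $M$, and $m_L$ is the multiplicity of $L$.
Since $M\cong M^*$, we have $m_{L^*}=m_L$.
If $L\not\cong L^*$, then $L$ and $L^*$ together contribute $m_L\dim L$.
If $L\cong L^*$ and $m_L$ is even, then $L$ contributes $(m_L/2)\dim L$.
These numbers are divisible by $n$ by Claim 1, and the remaining terms are divisible by $n$ by Claim 2.
\end{proof}

We turn to solvable groups.
Fong \cite{Fong} showed that each irreducible Brauer character of a solvable group is induced from one of odd degree.
We need to choose the inducing character so that a \emph{prescribed} involutory automorphism carries it to its complex conjugate.
The resulting pair is akin to the extended nucleus of \cite{MN}, but our argument does not use that theory.

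Let $\sigma$ be an automorphism of a group $X$ with $\sigma^2=1$.
For an ordinary or Brauer character $\xi$ of a subgroup $Y$, define the character $\xi^\sharp$ of $\sigma(Y)$ by
\[
\xi^\sharp(y)=\xi(\sigma(y)^{-1}).
\]
The operation $\sharp$ is involutory, preserves irreducibility, and commutes with restriction and induction.
Moreover, $\Phi_{\xi^\sharp}=(\Phi_\xi)^\sharp$ for $\xi\in\IBr(Y)$.

\begin{thm}\label{thm: fong}
Let $X$ be a solvable group, let $\sigma\in\mathrm{Aut}(X)$ with $\sigma^2=1$, and let $\psi\in\IBr(X)$ with $\psi^\sharp=\psi$.
Suppose that $\Phi_\psi(g)\notin2\A$ for some $g\in X$ with $\sigma(g)=g^{-1}$.
Then there are a $\sigma$-invariant subgroup $W$ and a character $\mu\in\IBr(W)$ of odd degree such that $\mu^\sharp=\mu$ and $\mu^X=\psi$.
\end{thm}
\begin{proof}
We argue by induction on $|X|$.

Assume first that $\psi_N$ is homogeneous for every $\sigma$-invariant normal subgroup $N$ of $X$.
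Choose characteristic subgroups $1=N_0\leq N_1\leq\dots\leq N_r=X$ whose successive quotients have prime power order.
Let $\theta_i$ be the irreducible constituent of $\psi_{N_i}$.
It is $X$-invariant.
If $N_{i+1}/N_i$ is a $2$-group, then $\theta_{i+1}$ extends $\theta_i$ by \cite[Theorem 8.11]{Nav}.
Otherwise $\theta_{i+1}(1)/\theta_i(1)$ divides the odd number $[N_{i+1}:N_i]$ by \cite[Theorem 8.22]{Nav}.
Hence $\psi(1)$ is odd, and we take $(W,\mu)=(X,\psi)$.

So we may assume that, for some $\sigma$-invariant $N\unlhd X$, the distinct irreducible constituents of $\psi_N$ are $\theta_1,\dots,\theta_m$ with $m>1$.
Let $I_i$ be the inertia subgroup of $\theta_i$, and let $\xi_i\in\IBr(I_i)$ be the Clifford correspondent of $\psi$ over $\theta_i$.
For $\eta\in\IBr(X)$, the multiplicity of $\Phi_\eta$ in the projective character $(\Phi_{\xi_1})^X$ equals the multiplicity of $\xi_1$ in $\eta_{I_1}$.
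By the Clifford correspondence, this is $1$ if $\eta=\psi$ and $0$ otherwise.
Thus $\Phi_\psi=(\Phi_{\xi_1})^X$, and so
\begin{equation}\label{eq: induced}
\Phi_\psi(g)=\sum_{i\,:\,g\in I_i}\Phi_{\xi_i}(g).
\end{equation}

Since $\psi^\sharp=\psi$, the rule $\theta_{i'}=\theta_i^\sharp$ defines a permutation $i\mapsto i'$ of order at most $2$.
We have $I_{i'}=\sigma(I_i)$, and $\xi_{i'}=\xi_i^\sharp$ by uniqueness of the Clifford correspondent.
As $\sigma(g)^{-1}=g$, the element $g$ lies in $I_i$ if and only if it lies in $I_{i'}$, and in that case $\Phi_{\xi_{i'}}(g)=\Phi_{\xi_i}(g)$.
So the terms of \eqref{eq: induced} with $i\neq i'$ add up to an element of $2\A$.
Hence there is an index $i$ with $i'=i$, $g\in I_i$ and $\Phi_{\xi_i}(g)\notin2\A$.
The inductive hypothesis applies to $I_i<X$ and $\xi_i$.
Since $\xi_i^X=\psi$, the result follows.
\end{proof}

The last two lemmas of this section will show that a certain decomposition number is even.
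They belong to the circle of methods developed by Gow and Willems \cite{GW95}, and we include their short proofs.
A quadratic form is called non-degenerate if its polar form is non-degenerate.

\begin{lem}\label{lem: odd mult}
Let $Y$ be an $\F_2G$-module with no trivial composition factor, and suppose that $Y$ has a non-degenerate $G$-invariant quadratic form $Q$.
If a self-dual irreducible $\F_2G$-module $V$ has odd multiplicity as a composition factor of $Y$, then $V$ has a non-degenerate $G$-invariant quadratic form.
\end{lem}
\begin{proof}
We use induction on $\dim Y$.
Let $L$ be an irreducible submodule of $Y$.
If the polar form is non-zero on $L$, then $Y=L\perp L^\perp$.
In this case either $L\cong V$ and we are done, or we pass to $L^\perp$.
If the polar form is zero on $L$, then $Q|_L$ is a $G$-invariant linear form, which vanishes because $L$ is non-trivial.
So $Q$ induces a non-degenerate form on $L^\perp/L$.
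Since $Y/L^\perp\cong L^*$, the multiplicity of $V$ in $L^\perp/L$ is still odd.
\end{proof}

The \emph{sign} $\mathrm{sgn}(Q)\in\{\pm1\}$ of a non-degenerate quadratic form $Q$ on an $\F_2$-space $V$ is defined by
\[
\sum_{v\in V}(-1)^{Q(v)}=\mathrm{sgn}(Q)\,2^{(\dim V)/2}.
\]
We write $\rho_K$ for the regular character of a group $K$, and $\left(\frac{2}{N}\right)$ for the Jacobi symbol.

\begin{lem}\label{lem: sign}
Let $K$ be an abelian group of odd order $N$, and let $V$ be an $\F_2K$-module with Brauer character $a(\rho_K-1_K)$, where $a$ is odd.
Then every non-degenerate $K$-invariant quadratic form $Q$ on $V$ has sign $\left(\frac{2}{N}\right)$.
\end{lem}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial.
Let $x\in K$ have prime order $r$, and let $V_0=\mathrm{C}_V(x)$.
Then $V=V_0\perp[V,x]$, so $Q_0=Q|_{V_0}$ is non-degenerate.
The Brauer character of $V_0$ as a module for $\overline K=K/\langle x\rangle$ is $a(\rho_{\overline K}-1_{\overline K})$.
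All orbits of $\langle x\rangle$ on $V\smallsetminus V_0$ have length $r$, and therefore
\[
\mathrm{sgn}(Q)\,2^{a(N-1)/2}\equiv\mathrm{sgn}(Q_0)\,2^{a(N/r-1)/2}\pmod r .
\]
The exponents differ by $a(N/r)(r-1)/2$, which is an odd multiple of $(r-1)/2$.
Euler's criterion now gives $\mathrm{sgn}(Q)=\left(\frac2r\right)\mathrm{sgn}(Q_0)$, and the result follows by induction.
\end{proof}

\section{Proof of the main results}

We start with the results on vertices.

\begin{proof}[Proof of Theorem \ref{thmA}]
The module $M$ is a summand of a module induced from $T$.
By Mackey's theorem and Lemma \ref{lem: green}, applied to $E$, the number $n$ divides $\dim M$.
This settles the case $g=1$.

Let $g\neq1$, and set $C=\langle g\rangle$ and $H=C\rtimes E$.
Since $g$ is real of odd order, $\mathrm{C}_E(C)$ has index $2$ in $E$, and the other elements of $E$ invert $C$.
By Lemma \ref{lem: higman}, the restriction of $(M,B)$ to $H$ satisfies the hypothesis of Theorem \ref{thm: local}.
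So every eigenvalue of $g$ other than $1$ has multiplicity divisible by $n$.
As $n$ divides $\dim M$, the same holds for the eigenvalue $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
(1) Let $M$, $\varphi$ and $g$ be as in Conjecture \ref{conj1}, with $\varphi(g)\notin2\A$.
Let $T$ be a symplectic vertex of $M$, and let $E$ be an extended defect group of $g$.
The number $n$ in Theorem \ref{thmA} is a power of $2$, so it must be $1$.
Thus $E\leq T^x$ for some $x\in G$, and $T^x$ is again a symplectic vertex of $M$.
Since $\varphi(1)$ is even, we have $g\neq1$.
So $E$, and hence $T^x$, is not contained in $\mathrm{C}_G(g)$.

(2) Let $g_1,\dots,g_r$ represent the real $2$-regular classes, and let $\varphi_1,\dots,\varphi_r$ be the real-valued members of $\IBr(G)$.
We argue as in \cite[Section 5]{GM}.
In the orthogonality relation
\[
\sum_{\varphi\in\IBr(G)}\frac{\Phi_\varphi(g_i^{-1})}{|\mathrm{C}_G(g_i)|}\,\varphi(g_j)=\delta_{ij},
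\]
all the fractions lie in $R$ by \eqref{eq: div}, and the terms for $\varphi$ and $\overline\varphi$ are equal.
So the matrix $(\varphi_i(g_j))$ is invertible modulo $\mathfrak{M}$.
Some term in the expansion of its determinant is therefore non-zero modulo $\mathfrak M$.
After renumbering, $\varphi_i(g_i)\notin2\A$ for every $i$.
Now apply part (1) to each non-trivial $\varphi_i$.
For the trivial character there is nothing to prove.
\end{proof}

Next we construct the counterexamples to Conjecture \ref{conj2}.

\begin{proof}[Proof of Theorem \ref{thmC}]
We keep the notation of Subsection \ref{sec: unitary}.
Thus $G=\mathrm{PGU}_3(q)$, and $S=\mathrm{PSU}_3(q)$ is a normal subgroup of index $1$ or $3$.
Set $\varphi=\chi^0$.
By the Landazuri--Seitz bound \cite{LS}, every non-trivial irreducible Brauer character of $S$ has degree at least $q^2-q$.
By (U3), $\varphi_S$ is not a multiple of the trivial character.
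Hence $\varphi_S$ and $\varphi$ are irreducible.
As $\varphi$ is rational-valued, it is afforded by an absolutely irreducible self-dual $\F_2G$-module $V$.
Put $\Phi=\Phi_\varphi$ and $d=d_{\St,\varphi}$.

\medskip
\noindent{\bf Claim 1}. The module $V$ has no non-degenerate $G$-invariant quadratic form.

Suppose that $Q$ is such a form.
Let $Z=\mathrm{Z}(U)$, and let $K$ be the torus of order $q^2-q+1$ in (U3).
Then $\varphi_Z=q(\rho_Z-1_Z)$ and $\varphi_K=\rho_K-1_K$.
Applying Lemma \ref{lem: sign} to both subgroups, we obtain
\[
\left(\frac2q\right)=\mathrm{sgn}(Q)=\left(\frac{2}{q^2-q+1}\right).
\]
But $q^2-q+1\equiv2-q\pmod8$.
So one of $q$ and $q^2-q+1$ is congruent to $3$ modulo $8$, and the other to $7$.
The two Jacobi symbols are therefore different, a contradiction.

\medskip
\noindent{\bf Claim 2}. The integer $d$ is even.

Let $\Omega$ be the set of isotropic points.
Its subsets of even size form an $\F_2G$-module under symmetric difference.
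Let $Y$ be the quotient of this module by $\{\varnothing,\Omega\}$.
Since $|\Omega|=q^3+1$ is divisible by $4$, the rule $\Delta\mapsto|\Delta|/2 \bmod 2$ defines a $G$-invariant quadratic form on $Y$.
Its polar form is given by $|\Delta\cap\Delta'|\bmod2$, and is non-degenerate.
By (U2), the Brauer character of $Y$ is $\St^0-1_G^0$, and its restriction to the odd-order subgroup $U$ does not contain $1_U$.
So $Y$ has no trivial composition factor.
The multiplicity of $V$ in $Y$ is $d$, and the claim follows from Lemma \ref{lem: odd mult} and Claim 1.

\medskip
\noindent{\bf Claim 3}. The integer $\epsilon(\Phi)$ is odd.

We have $\epsilon(\Phi)=\sum_\zeta d_{\zeta\varphi}\epsilon(\zeta)$, and only real-valued characters $\zeta$ in the block of $\chi$ contribute.
These are described in Lemma \ref{lem: real in block}.
A real-valued irreducible character of odd degree has indicator $1$, so we obtain the following values.
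\[
\begin{array}{c|ccccc}
\zeta&1_G&\chi&\St&\xi_1&\xi_2\\ \hline
d_{\zeta\varphi}&0&1&d&1&d-1\\
\epsilon(\zeta)&1&-1&1&1&1
\end{array}
\]
Every other real-valued character in the block has $d_{\zeta\varphi}=d-2$.
Consequently
\begin{equation}\label{eq: eps}
\epsilon(\Phi)=2d-1+(d-2)c
\end{equation}
for some integer $c$.
This is odd by Claim 2.

\medskip
It remains to pass to $S$.
For $\eta\in\IBr(S)$, the multiplicity of $\Phi_\eta$ in $\Phi|_S$ is the multiplicity of $\varphi$ in $\eta^G$.
This is zero unless $\eta=\varphi_S$.
Moreover, $(\varphi_S)^G$ is the sum of the distinct irreducible characters $\lambda\varphi$, where $\lambda\in\Irr(G/S)$.
So $\Phi|_S$ is the principal indecomposable character of $\varphi_S$.
The character $\chi_S$ is irreducible, has indicator $-1$, and restricts to $\varphi_S$ on the $2$-regular elements.
Hence $\Phi|_S$ is weakly real by Lemma \ref{lem: type}(2).

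Finally, an element $x\in G$ lies in $S$ if and only if $x^2$ does.
Therefore
\[
\epsilon(\Phi|_S)=\sum_{\lambda\in\Irr(G/S)}\epsilon(\lambda\Phi).
\]
Since $\epsilon(\lambda\Phi)=\epsilon(\overline\lambda\Phi)$, we conclude from Claim 3 that $\epsilon(\Phi|_S)$ is odd.
\end{proof}

Only the parity of $d$ was needed above.
It is known from the work of Hiss \cite{Hiss} that $d=2$, so \eqref{eq: eps} gives $\epsilon(\Phi)=3$.
For $q=3$, with characters labelled by their degrees, we have
\[
\Phi=6+7_a+7_b+7_c+21_a+21_b+21_c+2\cdot27+2\cdot28_a+2\cdot28_b .
\]
The real-valued constituents are $6$, $7_a$, $21_a$ and $27$, and $\epsilon(\Phi)=-1+1+1+2=3$.

We finish with solvable groups.

\begin{proof}[Proof of Theorem \ref{thmD}]
Parts (2) and (3) follow from part (1) and Lemma \ref{lem: parity}, so it is enough to prove (1).
Write $\Phi=\Phi_\varphi$.
Then $\varphi$ is non-trivial and real-valued, and in particular $|G|$ is even.

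Suppose that $\Phi(g)\notin2\A$ for some real element $g$.
By \eqref{eq: div}, $|\mathrm{C}_G(g)|$ is odd.
So $g$ is a non-identity element of odd order, and $\mathrm{C}^*_G(g)$ contains an involution $t$ which inverts $g$.
Let $\sigma$ be conjugation by $t$.
Then $\varphi^\sharp=\overline\varphi=\varphi$.
By Theorem \ref{thm: fong}, there are a $\sigma$-invariant subgroup $W$ and a character $\mu\in\IBr(W)$ of odd degree with $\mu^\sharp=\mu$ and $\mu^G=\varphi$.

Let $L$ be a $kW$-module affording $\mu$.
Since $\mu^\sharp=\mu$, the twist of $L$ by $\sigma$ is isomorphic to $L^*$.
So $L$ has a non-degenerate bilinear form $b$ such that
\[
b(\sigma(w)u,wv)=b(u,v)\qquad\text{for all }w\in W\text{ and }u,v\in L.
\]
As $\dim L$ is odd, $b$ is not alternating.
Fix $u_0\in L$ with $b(u_0,u_0)\neq0$.

The module $M=kG\otimes_{kW}L$ affords $\varphi$.
For $x,y\in G$ and $u,v\in L$, set
\[
\widehat b(x\otimes u,\,y\otimes v)=
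\begin{cases}
b(u,\sigma(x)^{-1}yv)&\text{if }\sigma(x)^{-1}y\in W,\\
0&\text{otherwise.}
\end{cases}
\]
The invariance property of $b$ shows that $\widehat b$ is a well-defined bilinear form on $M$.
By construction, $\widehat b(\sigma(z)m,zm')=\widehat b(m,m')$ for all $z\in G$ and $m,m'\in M$.
Since $tz=\sigma(z)t$, the form $B(m,m')=\widehat b(tm,m')$ is $G$-invariant.
For $m=1\otimes u_0$, we have
\[
B(tm,m)=\widehat b(m,m)=b(u_0,u_0)\neq0 .
\]
By Lemma \ref{lem: type}(1), $\Phi$ is strongly real, contrary to our hypothesis.
\end{proof}

\end{document}
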